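\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathsf{F}}
\newcommand{\dF}{\langle\mathsf{F}\rangle}
\newcommand{\HE}{\mathsf{H}\mathbf{EFL}}
\newcommand{\TE}{\mathsf{T}\mathbf{EFL}}
\newcommand{\Hz}{\mathsf{H}_{0}}
\newcommand{\ax}[1]{(\texttt{#1})}
\newcommand{\LBG}{(L(\texttt{BG}))}
\newcommand{\seq}[1]{\stackrel{#1}{\Rightarrow}}

\title{Completeness of Epistemic Logic of Friendship \\ via Ordinary Maximal Consistent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Completeness of Epistemic Logic of Friendship}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Sano's theorem that his Hilbert system for Epistemic Logic of Friendship (EFL) is sound and complete for the two-dimensional semantics. We start from the ordinary canonical model of normal modal logic and take as states the ways of assigning maximal consistent sets to agents. The one existence statement that we need is proved by exchanging two unnamed agents. No witnessing nominals, infinitary theories or translations of derivations are involved. The proof also shows that the system is strongly complete, and that its two rules with side conditions can be replaced by one axiom scheme.
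\end{abstract}

\section{Introduction}

Seligman, Liu and Girard~\cite{SLG2011,SLG2013} introduced Epistemic Logic of Friendship ($\mathbf{EFL}$) to reason about knowledge in social networks. Its formulas are evaluated at pairs of a state and an agent. A knowledge operator changes the state, a friendship operator changes the agent, and nominals name agents. Sano~\cite{Sano2017} solved the problem of axiomatizing this logic: his Hilbert system $\HE$ proves exactly the formulas valid in all models. (A related system is due to Liang~\cite{Liang2017}.) Our aim is a simpler proof of Sano's theorem.

Completeness is difficult because all states of a model must share one set of agents. The two proofs known to us meet this demand by giving every agent a name. Sano proves the completeness of a tree sequent calculus and translates its derivations, rule by rule, into $\HE$. Balbiani and Fern\'andez Gonz\'alez~\cite{BF2020}, whose work is the closest to ours, simplified this by a canonical model. A friend found at one state then needs a name common to all states. This calls for theories closed under an infinitary rule, stated with Goldblatt's necessity forms~\cite{Goldblatt1982}, and for Lindenbaum and existence lemmas adapted to such theories.

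We leave unnamed agents unnamed, and use the fact that they are interchangeable. Ordinary maximal consistent sets serve as \emph{roles}, and a state is any admissible way of casting agents in roles. It remains only to see that a given agent can be cast in a given role, and a transposition achieves this. The gain is threefold. First, the Lindenbaum and existence lemmas are the textbook ones. Second, the model is defined in one step, without fresh nominals, necessity forms or unravelling. Third, the conclusion is stronger: we get strong completeness for a subsystem of $\HE$ whose only rules are modus ponens and necessitation. To our knowledge, the completeness of such a subsystem is new.

Several ingredients are borrowed. The sets $\Gamma^{n}$ below and their properties are standard in hybrid logic~\cite[Sec.~7.3]{BdRV2001}, where rules with side conditions are known to be dispensable for the minimal system~\cite{BC2006}. Treating a state as a family of local data is familiar from interpreted systems~\cite{FHMV1995} and from quasimodels~\cite{GKWZ2003}. That the two dimensions do not interact in the absence of nominals is shown in~\cite{BF2020}.

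Section~\ref{sec:syn} fixes the language, the semantics and the Hilbert system, and proves soundness. Section~\ref{sec:comp} proves completeness (Theorem~\ref{thm:main}). These two sections contain the whole proof of the axiomatization theorem. Section~\ref{sec:tree} adds the equivalence with Sano's tree sequent calculus (Corollary~\ref{cor:all}), Section~\ref{sec:ext} treats his extensions of the Hilbert system (Theorems~\ref{thm:s5} and~\ref{thm:reg}), and Section~\ref{sec:fd} lists some questions.

\section{Syntax, Semantics and Hilbert System}
\label{sec:syn}

Let $p$ range over propositional variables and $n,m,k$ over nominals, both sets being countably infinite. Formulas are given by
\[
\varphi ::= n \mid p \mid \bot \mid \varphi\to\varphi \mid @_{n}\varphi \mid \F\varphi \mid \Box\varphi .
\]
The other Boolean connectives are abbreviations, and $\dF := \neg\F\neg$. We call a formula $@_{n}m$ an \emph{equation}.

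A \emph{frame} consists of non-empty sets $W$ of states and $A$ of agents, a relation $R_{a}$ on $W$ for each $a\in A$, and a relation $\asymp_{w}$ on $A$ for each $w\in W$. A \emph{model} adds a set $V(p)\subseteq W\times A$ for each $p$ and an agent $\underline{n}$ for each $n$. The Boolean connectives are classical, and
\[
\begin{array}{lcl}
(w,a)\models p & \text{ iff } & (w,a)\in V(p),\\
(w,a)\models n & \text{ iff } & a=\underline{n},\\
(w,a)\models @_{n}\varphi & \text{ iff } & (w,\underline{n})\models\varphi,\\
(w,a)\models \F\varphi & \text{ iff } & (w,b)\models\varphi \text{ whenever } a\asymp_{w}b,\\
(w,a)\models \Box\varphi & \text{ iff } & (v,a)\models\varphi \text{ whenever } wR_{a}v.
\end{array}
\]
A formula is \emph{valid} if it is true at every pair of every model.

\emph{Necessity forms} are given by $L ::= \# \mid \varphi\to L \mid @_{n}\Box L$, and $L(\psi)$ is the result of putting $\psi$ for $\#$. Table~\ref{tab:hil} displays Sano's system $\HE$. We write $\Hz$ for the system in which the rules $\ax{Name}$ and $\LBG$ are replaced by the axiom scheme
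\[
\ax{Anon}\qquad \neg n\to\Box\neg n .
\]

\begin{table}[t]
\caption{The system $\HE$. Here $O$ is any of $\Box$, $\F$, $@_{n}$.}
\label{tab:hil}
\centering
\begin{tabular}{ll@{\quad}ll}
\hline
\ax{Taut} & tautologies & \ax{MP} & $\varphi,\ \varphi\to\psi\ /\ \psi$\\
\ax{K} & $O(\varphi\to\psi)\to(O\varphi\to O\psi)$ & \ax{Nec} & $\varphi\ /\ O\varphi$\\
\ax{Ref} & $@_{n}n$ & \ax{Selfdual} & $\neg@_{n}\varphi\leftrightarrow @_{n}\neg\varphi$\\
\ax{Elim} & $@_{n}\varphi\to(n\to\varphi)$ & \ax{Agree} & $@_{n}@_{m}\varphi\to @_{m}\varphi$\\
\ax{Back} & $@_{n}\varphi\to\F @_{n}\varphi$ & \ax{DCom} & $@_{n}\Box @_{n}\varphi\leftrightarrow @_{n}\Box\varphi$\\
\ax{Rigid$_{=}$} & $@_{n}m\to\Box @_{n}m$ & \ax{Rigid$_{\neq}$} & $\neg@_{n}m\to\Box\neg@_{n}m$\\
\ax{Name} & \multicolumn{3}{l}{$n\to\varphi\ /\ \varphi$, with $n$ not in $\varphi$}\\
$\LBG$ & \multicolumn{3}{l}{$L(@_{n}\dF m\to @_{m}\varphi)\ /\ L(@_{n}\F\varphi)$, with $m$ not in the conclusion}\\
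\hline
\end{tabular}
\end{table}

\begin{proposition}[Soundness]
\label{prop:sound}
The axioms of $\HE$ are valid, and its rules preserve validity on each frame.
\end{proposition}

\begin{proof}
The axioms, \ax{MP} and \ax{Nec} are checked directly from the truth conditions. For \ax{Name}, if $\varphi$ is false at $(w,a)$, let $n$ denote $a$; then $n\to\varphi$ is false there. For $\LBG$, suppose that the conclusion is false at some pair. Descending through $L$, we reach a state $v$ and an agent $b$ such that $\underline{n}\asymp_{v}b$ and $\varphi$ is false at $(v,b)$. Let $m$ denote $b$. Formulas without $m$ are unaffected, so the same descent falsifies the premise. \qed
\end{proof}

\begin{proposition}
\label{prop:anon}
Both systems prove $n\to\Box n$, and $\HE$ proves \ax{Anon}. Hence every theorem of $\Hz$ is a theorem of $\HE$.
\end{proposition}

\begin{proof}
From \ax{Ref} and \ax{Nec} we get $@_{n}\Box @_{n}n$, then $@_{n}\Box n$ by \ax{DCom}, and $n\to\Box n$ by \ax{Elim}. Now let $m$ be a nominal other than $n$. By \ax{Elim} and \ax{Selfdual}, $m\land\neg n$ is provably equivalent to $m\land\neg@_{m}n$. The latter formula implies its own necessitation, by $m\to\Box m$ and \ax{Rigid$_{\neq}$}. So $m\to(\neg n\to\Box\neg n)$ is provable, and \ax{Name} gives \ax{Anon}. \qed
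\end{proof}

\section{Semantic Completeness of the Hilbert System}
\label{sec:comp}

In this section, MCS means maximal $\Hz$-consistent set. For MCSs, write $\Gamma R\Delta$ if $\{\varphi\mid\Box\varphi\in\Gamma\}\subseteq\Delta$, and $\Gamma S\Delta$ if $\{\varphi\mid\F\varphi\in\Gamma\}\subseteq\Delta$. We use the following facts, which hold for every normal modal logic~\cite[Sec.~4.2]{BdRV2001}. Every consistent set extends to an MCS, membership in an MCS respects the Boolean connectives, and
\begin{equation}
\label{eq:ex}
\begin{array}{l}
\Box\varphi\in\Gamma \text{ iff } \varphi\in\Delta \text{ for all $\Delta$ with } \Gamma R\Delta,\\
\F\varphi\in\Gamma \text{ iff } \varphi\in\Delta \text{ for all $\Delta$ with } \Gamma S\Delta.
\end{array}
\end{equation}
For an MCS $\Gamma$, put $\Gamma^{n}:=\{\varphi\mid @_{n}\varphi\in\Gamma\}$. This is an MCS by \ax{K}, \ax{Nec} and \ax{Selfdual}. The \emph{cluster} of $\Gamma$ is
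\[
[\Gamma]:=\{\Delta\mid \Delta \text{ is an MCS and } \Delta^{n}=\Gamma^{n}\text{ for all }n\}.
\]
Clusters partition the MCSs, and members of one cluster contain the same equations.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(i)] $\Gamma^{n}$ is the unique member of $[\Gamma]$ containing $n$.
\item[(ii)] If $\Gamma S\Delta$, then $\Delta\in[\Gamma]$.
\item[(iii)] If $\Gamma R\Delta$, then $\Gamma$ and $\Delta$ contain the same nominals and the same equations.
\end{enumerate}
\end{lemma}

\begin{proof}
An inclusion between MCSs is an equality. For (i), \ax{Ref} gives $n\in\Gamma^{n}$, and \ax{Agree} gives $(\Gamma^{n})^{m}\subseteq\Gamma^{m}$, so $\Gamma^{n}\in[\Gamma]$. If $n\in\Delta\in[\Gamma]$, then $\Gamma^{n}=\Delta^{n}\subseteq\Delta$ by \ax{Elim}. For (ii), \ax{Back} gives $\Gamma^{n}\subseteq\Delta^{n}$. For (iii), $\varepsilon\to\Box\varepsilon$ is provable when $\varepsilon$ is any of $n$, $\neg n$, $@_{n}m$, $\neg@_{n}m$. \qed
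\end{proof}

Fix an MCS $\Gamma_{0}$, and let $X$ be the set of MCSs containing the same equations as $\Gamma_{0}$. It is a union of clusters and is closed under $R$. Call an MCS \emph{anonymous} if it contains no nominal. Our agents are
\[
A:=\{\Gamma_{0}^{n}\mid n \text{ is a nominal}\}\cup\{\Gamma\in X\mid\Gamma\text{ is anonymous}\},
\]
and we put $\underline{n}:=\Gamma_{0}^{n}$. By Lemma~\ref{lem:basic}(i), $\underline{n}$ is the only agent containing $n$, and $\Gamma_{0}\in A$.

\begin{definition}[Casting]
A \emph{casting} is a partial function $w$ from $A$ to $X$ such that the range of $w$ is a cluster, and $a$ and $w(a)$ contain the same nominals whenever $w(a)$ is defined.
\end{definition}

We think of $w(a)$ as the role that $a$ plays at the state $w$. An agent may have no role at a given state.

\begin{lemma}[Casting lemma]
\label{lem:cast}
If $a\in A$ and $\Delta\in X$ contain the same nominals, then $v(a)=\Delta$ for some casting $v$.
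\end{lemma}

\begin{proof}
Since $\Gamma_{0}$ and $\Delta$ contain the same equations, $\underline{n}$ and $\Delta^{n}$ contain the same nominals. In particular, $\underline{n}=\underline{m}$ implies $m\in\Delta^{n}$ and so $\Delta^{n}=\Delta^{m}$. We may therefore define
\[
u(\underline{n}):=\Delta^{n}\ \text{ for each } n,\qquad u(\Sigma):=\Sigma\ \text{ for each anonymous }\Sigma\in[\Delta].
\]
By Lemma~\ref{lem:basic}(i), $u$ is a casting with range $[\Delta]$. If $a$ contains a nominal $n$, then $a=\underline{n}$ and $\Delta=\Delta^{n}$, so take $v:=u$. Otherwise $a$ and $\Delta$ are both anonymous agents. Take $v:=u\circ\tau$, where $\tau$ exchanges them and fixes all other agents. \qed
\end{proof}

Let $W$ be the set of all castings, which is non-empty by Lemma~\ref{lem:cast}. We complete the model as follows:
\begin{itemize}
\item $wR_{a}v$ iff $w(a)$ and $v(a)$ are defined and $w(a)\,R\,v(a)$, or both are undefined;\footnote{The second alternative matters only for reflexivity in Section~\ref{sec:ext}.}
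\item $a\asymp_{w}b$ iff $w(a)$ and $w(b)$ are defined and $w(a)\,S\,w(b)$;
\item $(w,a)\in V(p)$ iff $w(a)$ is defined and $p\in w(a)$.
\end{itemize}

\begin{lemma}[Truth lemma]
\label{lem:truth}
If $w(a)$ is defined, then $(w,a)\models\varphi$ iff $\varphi\in w(a)$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Put $\Gamma:=w(a)$, so that the range of $w$ is $[\Gamma]$. Variables and Boolean connectives are immediate.
\begin{itemize}
\item Case $n$. We have $a=\underline{n}$ iff $n\in a$ iff $n\in\Gamma$.
\item Case $@_{n}\psi$. Some agent is sent by $w$ to $\Gamma^{n}$. That agent contains $n$, so $w(\underline{n})=\Gamma^{n}$. Apply the induction hypothesis at $(w,\underline{n})$.
\item Case $\F\psi$. The sets $w(b)$ with $a\asymp_{w}b$ are exactly the $S$-successors of $\Gamma$, because all these successors lie in $[\Gamma]$ by Lemma~\ref{lem:basic}(ii). Apply the induction hypothesis and~(\ref{eq:ex}).
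\item Case $\Box\psi$. The sets $v(a)$ with $wR_{a}v$ are exactly the $R$-successors of $\Gamma$. Indeed, if $\Gamma R\Delta$, then by Lemma~\ref{lem:basic}(iii) $\Delta$ lies in $X$ and contains the same nominals as $\Gamma$, hence as $a$. So Lemma~\ref{lem:cast} supplies $v$ with $v(a)=\Delta$. Apply the induction hypothesis and~(\ref{eq:ex}). \qed
\end{itemize}
\end{proof}

\begin{theorem}[Soundness and completeness]
\label{thm:main}
Every $\Hz$-consistent set of formulas is true at some pair of some model. A formula is valid iff it is provable in $\Hz$ iff it is provable in $\HE$.
\end{theorem}

\begin{proof}
Extend the given set to an MCS $\Gamma_{0}$. Lemma~\ref{lem:cast} gives a casting $w$ with $w(\Gamma_{0})=\Gamma_{0}$, and by Lemma~\ref{lem:truth} the set is true at $(w,\Gamma_{0})$. Applied to $\{\neg\varphi\}$, this shows that every valid $\varphi$ is provable in $\Hz$. Propositions~\ref{prop:anon} and~\ref{prop:sound} close the circle. \qed
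\end{proof}

\section{Equivalence with the Tree Sequent Calculus}
\label{sec:tree}

Sano's final statement also mentions provability in his calculus $\TE$, with and without cut. Given Theorem~\ref{thm:main}, neither of his translations between the two systems is needed, and it suffices to compare $\TE$ with the semantics. We do this by a condensed form of his saturation argument.

A \emph{label} is a natural number, or an expression $\alpha\cdot_{n}i$ with $\alpha$ a label and $i$ a natural number; the latter is an \emph{$n$-child} of $\alpha$. A \emph{tree} is a set of labels that is closed under parents and contains exactly one natural number. A \emph{tree sequent} $\Gamma\seq{\mathcal{T}}\Delta$ consists of a finite tree $\mathcal{T}$ and finite sets $\Gamma,\Delta$ of expressions $\alpha:@_{n}\varphi$ with $\alpha\in\mathcal{T}$. The calculus $\TE^{-}$ has the rules of Table~\ref{tab:seq}, and a rule $(w\mathsf{lab})$ that adds a label to the tree. The calculus $\TE$ also has the usual cut rule on expressions $\alpha:@_{n}\varphi$.

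\begin{table}[t]
\caption{Rules of $\TE^{-}$, with the common context and tree omitted. Here $\chi$ begins with $@$, and $\chi[n/k]$ has $n$ in place of $k$. Fresh means absent from the conclusion, including its tree.}
\label{tab:seq}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Rule & Conclusion & Premises\\
\hline
$(\bot)$ & $\alpha:@_{n}\bot\Rightarrow$ & none\\
$(\mathsf{id})$ & $\alpha:\chi\Rightarrow\alpha:\chi$ & none\\
$(\mathsf{ref})$ & $\Rightarrow$ & $\alpha:@_{n}n\Rightarrow$\\
$(\mathsf{rigid})$ & $\alpha:@_{n}m\Rightarrow$ & $\beta:@_{n}m\Rightarrow$\\
$(\mathsf{rep}_{1})$ & $\alpha:@_{n}m,\ \alpha:\chi[m/k]\Rightarrow$ & $\alpha:@_{n}m,\ \alpha:\chi[n/k]\Rightarrow$\\
$(\mathsf{rep}_{2})$ & $\alpha:@_{n}m,\ \alpha:\chi[n/k]\Rightarrow$ & $\alpha:@_{n}m,\ \alpha:\chi[m/k]\Rightarrow$\\
$({\to}L)$ & $\alpha:@_{n}(\varphi\to\psi)\Rightarrow$ & $\Rightarrow\alpha:@_{n}\varphi$ \ and \ $\alpha:@_{n}\psi\Rightarrow$\\
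$({\to}R)$ & $\Rightarrow\alpha:@_{n}(\varphi\to\psi)$ & $\alpha:@_{n}\varphi\Rightarrow\alpha:@_{n}\psi$\\
$(@L)$ & $\alpha:@_{n}@_{m}\varphi\Rightarrow$ & $\alpha:@_{m}\varphi\Rightarrow$\\
$(@R)$ & $\Rightarrow\alpha:@_{n}@_{m}\varphi$ & $\Rightarrow\alpha:@_{m}\varphi$\\
$(\F L)$ & $\alpha:@_{n}\F\varphi\Rightarrow$ & $\Rightarrow\alpha:@_{n}\dF m$ \ and \ $\alpha:@_{m}\varphi\Rightarrow$\\
$(\F R)$ & $\Rightarrow\alpha:@_{n}\F\varphi$ & $\alpha:@_{n}\dF m\Rightarrow\alpha:@_{m}\varphi$, with $m$ fresh\\
$(\Box L)$ & $\alpha:@_{n}\Box\varphi\Rightarrow$ & $\beta:@_{n}\varphi\Rightarrow$, with $\beta$ an $n$-child of $\alpha$\\
$(\Box R)$ & $\Rightarrow\alpha:@_{n}\Box\varphi$ & $\Rightarrow\gamma:@_{n}\varphi$, with a fresh $n$-child $\gamma$ of $\alpha$\\
 & & added to the tree\\
\hline
\end{tabular}
\end{table}

A \emph{refutation} of $\Gamma\seq{\mathcal{T}}\Delta$ is a model with a map $f:\mathcal{T}\to W$ such that $f(\alpha)R_{\underline{n}}f(\beta)$ whenever $\beta$ is an $n$-child of $\alpha$, all members of $\Gamma$ are true, and all members of $\Delta$ are false. Here $\alpha:@_{n}\varphi$ is true when $(f(\alpha),\underline{n})\models\varphi$.

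\begin{proposition}
\label{prop:tree}
A tree sequent provable in $\TE$ has no refutation. A tree sequent unprovable in $\TE^{-}$ has one.
\end{proposition}

\begin{proof}
Initial sequents have no refutation, and a refutation of the conclusion of a rule yields one of some premise. For $(\F R)$, let $m$ denote a friend falsifying $\varphi$. For $(\Box R)$, send $\gamma$ to a successor falsifying $\varphi$. For $(w\mathsf{lab})$, restrict $f$. In the other cases nothing is changed.

Now let $s_{0}$ be unprovable in $\TE^{-}$. A \emph{task} is a rule of Table~\ref{tab:seq} that has premises, with a choice of its parameters other than the fresh ones. List the tasks so that each occurs infinitely often. Suppose that $s_{i}$ is unprovable, and that it contains the labels of the $i$-th task and the expressions in its conclusion. Since the sides of a sequent are sets, $s_{i}$ is the conclusion of an instance of this task whose premises extend $s_{i}$. Let $s_{i+1}$ be an unprovable premise. If the task does not apply, let $s_{i+1}:=s_{i}$.

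Let $\Gamma$, $\Delta$, $\mathcal{T}$ be the unions of the left sides, right sides and trees. Then $\Gamma\cap\Delta=\emptyset$, no $\alpha:@_{n}\bot$ is in $\Gamma$, and every task applicable to this limit has been carried out. Put $n\sim m$ if $\alpha:@_{n}m\in\Gamma$ for some $\alpha\in\mathcal{T}$, or equivalently, by $(\mathsf{rigid})$, for all. By the $(\mathsf{rep})$ rules, if $n\sim m$, then $\Gamma$ is closed under replacing an occurrence of $n$ in a formula by $m$, and conversely. With $(\mathsf{ref})$, this makes $\sim$ an equivalence relation. Take $\mathcal{T}$ as the set of states and the classes $\underline{n}$ of $\sim$ as the agents, and define:
\begin{itemize}
\item $\alpha R_{\underline{n}}\beta$ iff $\beta$ is an $m$-child of $\alpha$ for some $m\sim n$;
\item $\underline{n}\asymp_{\alpha}\underline{m}$ iff $\alpha:@_{n}\dF m\in\Gamma$;
\item $(\alpha,\underline{n})\in V(p)$ iff $\alpha:@_{n}p\in\Gamma$.
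\end{itemize}
By induction on $\varphi$, it is true at $(\alpha,\underline{n})$ if $\alpha:@_{n}\varphi\in\Gamma$, and false there if $\alpha:@_{n}\varphi\in\Delta$. Atoms are handled by the definitions and disjointness. The cases of $\to$ and $@$, and of $\F$ and $\Box$ on the right, are read off the rules. If $\alpha:@_{n}\F\psi\in\Gamma$ and $\underline{n}\asymp_{\alpha}\underline{m}$, then $\alpha:@_{n}\dF m\notin\Delta$, so $(\F L)$ gives $\alpha:@_{m}\psi\in\Gamma$. If $\alpha:@_{n}\Box\psi\in\Gamma$ and $\beta$ is an $m$-child of $\alpha$ with $m\sim n$, then $\alpha:@_{m}\Box\psi\in\Gamma$, so $(\Box L)$ gives $\beta:@_{m}\psi\in\Gamma$. In both cases the induction hypothesis applies. Thus the inclusion of the tree of $s_{0}$ in $\mathcal{T}$ refutes $s_{0}$. \qed
\end{proof}

\begin{corollary}
\label{cor:all}
For any formula $\varphi$, these four statements are equivalent:
\begin{enumerate}
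\item $\varphi$ is valid;
\item $\TE^{-}$ proves every tree sequent of the form $\seq{\mathcal{T}}\alpha:@_{n}\varphi$;
\item $\TE$ proves every tree sequent of that form;
\item $\HE$ proves $\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 and 4 are equivalent by Theorem~\ref{thm:main}. Item 1 implies item 2 by Proposition~\ref{prop:tree}, and item 2 trivially implies item 3. If $\varphi$ is false at $(w,a)$, let a nominal $n$ not in $\varphi$ denote $a$ and put $f(0):=w$. This refutes $\seq{\{0\}}0:@_{n}\varphi$, so item 3 fails. \qed
\end{proof}

\section{Extensions of the Hilbert System}
\label{sec:ext}

Let $\Lambda$ be empty or the set of $\mathbf{KT}$, $\mathbf{S4}$ or $\mathbf{S5}$ axioms for $\Box$. A \emph{regular implication} is a formula $\rho_{1}\land\dots\land\rho_{h}\to\rho'_{1}\lor\dots\lor\rho'_{l}$ whose components have the form $@_{n}m$ or $@_{n}\dF m$. Let $\Theta$ be a set of regular implications, read as schemes in their nominals. Examples are
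\[
\mathsf{irr}:=@_{n}\dF n\to\bot,\qquad \mathsf{sym}:=@_{n}\dF m\to @_{m}\dF n,
\]
which express that every $\asymp_{w}$ is irreflexive and symmetric, respectively. We write $\HE(\Lambda\cup\Theta)$ for the axiomatic extension, and $\mathbb{M}_{\Lambda\cup\Theta}$ for the class of models whose frames validate $\Lambda\cup\Theta$. Soundness follows from Proposition~\ref{prop:sound}. We do not discuss sequent calculi for these extensions.

Castings cover the original logic of~\cite{SLG2013}, where $\Lambda$ is $\mathbf{S5}$ and $\Theta=\{\mathsf{irr},\mathsf{sym}\}$.

\begin{theorem}
\label{thm:s5}
Let $\Theta\subseteq\{\mathsf{irr},\mathsf{sym}\}$. Extend $\Hz$ by $\Lambda\cup\Theta$, with $\mathsf{sym}$, if present, replaced by the scheme $\varphi\to\F\dF\varphi$. The resulting system is contained in $\HE(\Lambda\cup\Theta)$, and each of its consistent sets is satisfiable in $\mathbb{M}_{\Lambda\cup\Theta}$.
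\end{theorem}

\begin{proof}
For the containment, we derive the new scheme from $\mathsf{sym}$. Let $n,m$ be distinct nominals not in $\varphi$. By \ax{Back} and \ax{Elim}, we have $@_{n}\varphi\to(\dF n\to\dF\varphi)$. Prefix $@_{m}$ and distribute it. Using $\mathsf{sym}$, and $@_{n}\varphi\to @_{m}@_{n}\varphi$ from \ax{Agree} and \ax{Selfdual}, we obtain
\[
@_{n}\varphi\to(@_{n}\dF m\to @_{m}\dF\varphi).
\]
Now $\LBG$ gives $@_{n}\varphi\to @_{n}\F\dF\varphi$. Then \ax{Elim} and \ax{Selfdual} give $n\to(\varphi\to\F\dF\varphi)$, and \ax{Name} applies.

Next, run Section~\ref{sec:comp} with the MCSs of the extended system. As usual~\cite[Sec.~4.3]{BdRV2001}, $\mathbf{KT}$, $\mathbf{S4}$ and $\mathbf{S5}$ make $R$ reflexive, a preorder and an equivalence relation, respectively, and the new scheme makes $S$ symmetric. The relations $R_{a}$ and $\asymp_{w}$ inherit these properties by their definitions.

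If $\mathsf{irr}\in\Theta$, put two copies of each anonymous member of $X$ into $A$ instead of one. Admit only the castings that take each anonymous set in their range at least twice, and add $a\neq b$ to the definition of $a\asymp_{w}b$. In Lemma~\ref{lem:cast}, $u$ now sends both copies of $\Sigma$ to $\Sigma$, and $\tau$ exchanges $a$ with a copy of $\Delta$. The only new point in Lemma~\ref{lem:truth} arises when $\Gamma=w(a)$ satisfies $\Gamma S\Gamma$. Then $\Gamma$ is anonymous, since $n\in\Gamma$ would give $\dF n\in\Gamma=\Gamma^{n}$, contrary to $\mathsf{irr}$. So $\Gamma=w(b)$ for some $b\neq a$, as required. \qed
\end{proof}

An arbitrary $\Theta$ may bound the number of agents, and then we cannot add anonymous agents freely. For this case we claim no simplification. We include the argument with named agents, following the method of~\cite{BF2020,Goldblatt1982}.

\begin{theorem}
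\label{thm:reg}
For every $\Theta$, a formula is valid in $\mathbb{M}_{\Lambda\cup\Theta}$ iff it is provable in $\HE(\Lambda\cup\Theta)$.
\end{theorem}

\begin{proof}
We work in $\HE(\Lambda\cup\Theta)$. A \emph{theory} is a set that contains all theorems, is closed under \ax{MP}, and contains $L(@_{n}\F\varphi)$ whenever it contains $L(@_{n}\dF m\to @_{m}\varphi)$ for every $m$. The theorems form a theory by $\LBG$. By the grammar of necessity forms, if $T$ is a theory, so are $T+\psi:=\{\chi\mid\psi\to\chi\in T\}$ and $\{\chi\mid @_{n}\Box\chi\in T\}$.

We claim that a theory $T$ omitting $\psi$ extends to a maximal consistent theory omitting $\psi$. Enumerate the formulas as $\chi_{0},\chi_{1},\dots$ and put $T_{0}:=T+\neg\psi$. If $\neg\chi_{i}\notin T_{i}$, put $T_{i+1}:=T_{i}+\chi_{i}$. If $\neg\chi_{i}\in T_{i}$ and $\chi_{i}$ has the form $L(@_{n}\F\varphi)$, which it can in at most one way, choose $\theta=L(@_{n}\dF m\to @_{m}\varphi)$ outside $T_{i}$ and put $T_{i+1}:=T_{i}+\neg\theta$. Otherwise put $T_{i+1}:=T_{i}$. No $T_{i}$ contains $\bot$, so the union is an MCS, and the second case makes it a theory.

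Let $\varphi_{0}$ be unprovable and let $k$ not occur in it. By \ax{Elim} and \ax{Name}, $@_{k}\varphi_{0}$ is unprovable, so some maximal consistent theory $\Gamma_{0}$ omits it. Define a model as in Section~\ref{sec:comp}, but keep only the agents $\underline{n}$, and take as states the maps $w_{\Gamma}:\underline{n}\mapsto\Gamma^{n}$ for the theories $\Gamma\in X$. For Lemma~\ref{lem:truth}, only the existence of falsifying successors needs a new argument.
\begin{itemize}
\item If $\F\psi\notin\Gamma^{n}$, then, as $\Gamma$ is a theory, there is $m$ with $\dF m\in\Gamma^{n}$ and $\psi\notin\Gamma^{m}$. Some $S$-successor of $\Gamma^{n}$ contains $m$, and it is $\Gamma^{m}$ by Lemma~\ref{lem:basic}.
\item If $\Box\psi\notin\Gamma^{n}$, apply the claim to $\{\chi\mid @_{n}\Box\chi\in\Gamma\}$. We get a maximal consistent theory $\Delta$ with $\Gamma^{n}R\Delta$ and $\psi\notin\Delta$. By Lemma~\ref{lem:basic}, $\Delta\in X$ and $w_{\Delta}(\underline{n})=\Delta$.
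\end{itemize}
Hence $\varphi_{0}$ is false at $(w_{\Gamma_{0}},\underline{k})$. The frame validates $\Lambda$ as in Theorem~\ref{thm:s5}. It validates $\Theta$ because all instances of $\Theta$ are true everywhere in the model and every agent has a name. \qed
\end{proof}

\section{Further Directions}
\label{sec:fd}

We have derived the completeness of $\HE$ from the ordinary canonical model, by letting states assign roles to agents. The construction suggests three questions.
\begin{enumerate}
\item For which sets $\Theta$ can the rules \ax{Name} and $\LBG$ be replaced by finitely many axiom schemes, as in Theorem~\ref{thm:s5}?
\item Do castings with finite sets of formulas as roles give optimal complexity bounds for satisfiability?
\item Can the construction be adapted to languages in which states also have names, such as Nishimura's agent-knowledge logic~\cite{Nishimura2024}?
\end{enumerate}

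\begin{thebibliography}{99}

\bibitem{BF2020}
P.~Balbiani and S.~Fern\'andez Gonz\'alez. Indexed frames and hybrid logics. In \emph{Advances in Modal Logic}, vol.~13. College Publications, 2020.

\bibitem{BdRV2001}
P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{BC2006}
P.~Blackburn and B.~ten Cate. Pure extensions, proof rules, and hybrid axiomatics. \emph{Studia Logica}, 84:277--322, 2006.

\bibitem{FHMV1995}
R.~Fagin, J.~Y. Halpern, Y.~Moses, and M.~Y. Vardi. \emph{Reasoning about Knowledge}. MIT Press, 1995.

\bibitem{GKWZ2003}
D.~M. Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev. \emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{Goldblatt1982}
R.~Goldblatt. \emph{Axiomatising the Logic of Computer Programming}. LNCS 130. Springer, 1982.

\bibitem{Liang2017}
Z.~Liang. An axiomatisation for minimal social epistemic logic. In \emph{Logic, Rationality, and Interaction (LORI 2017)}. Springer, 2017.

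\bibitem{Nishimura2024}
Y.~Nishimura. Agent-knowledge logic for alternative epistemic logic. arXiv:2405.13398, 2024.

\bibitem{Sano2017}
K.~Sano. Axiomatizing epistemic logic of friendship via tree sequent calculus. In \emph{Logic, Rationality, and Interaction (LORI 2017)}. Springer, 2017. arXiv:1704.07149.

\bibitem{SLG2011}
J.~Seligman, F.~Liu, and P.~Girard. Logic in the community. In \emph{Logic and Its Applications (ICLA 2011)}. Springer, 2011.

\bibitem{SLG2013}
J.~Seligman, F.~Liu, and P.~Girard. Facebook and the epistemic logic of friendship. In \emph{Proceedings of TARK 2013}. arXiv:1310.6440.

\end{thebibliography}

\end{document}
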